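\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{nota}{Notation}

\newcommand{\M}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\End}{\mathrm{End}}

\begin{document}

\title{Restrictions of generalized $G_2$-theta functions of arbitrary level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a smooth complex projective curve of genus at least $2$. We prove that every generalized $SL_3$-theta function on $C$ which is invariant under duality extends to a generalized $G_2$-theta function. This holds at every level and for every curve. It was known at level one for curves without vanishing theta-null. We also show that the corresponding statement for $SO_4\subset G_2$ fails at every level greater than one, and that the Kummer variety of any Jacobian is cubically normal.
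\end{abstract}

\keywords{Generalized theta functions, principal bundles, theta-characteristics}
\subjclass{14H60, 14H42}
\maketitle

\section{Introduction}

Let $C$ be a smooth connected complex projective curve of genus $g\geq 2$. If $G$ is a simple and simply connected group, the Picard group of the stack $\M_C(G)$ of principal $G$-bundles has an ample generator $\cL$. The sections of $\cL^k$ are the generalized $G$-theta functions of level $k$. The subgroups $SL_3$ and $SO_4=(SL_2\times SL_2)/\pm1$ of $G_2$ give extension maps
$$i:\M_C(SL_3)\to\M_C(G_2),\qquad j:\M_C(SL_2)\times\M_C(SL_2)\to\M_C(G_2),$$
and hence, for each $k\geq1$, linear maps
\begin{align*}
\Phi_k&:H^0(\M_C(G_2),\cL^k)\to H^0(\M_C(SL_3),\cL^k)_+,\\
\Psi_k&:H^0(\M_C(G_2),\cL^k)\to\left[H^0(\M_C(SL_2),\cL^k)\otimes H^0(\M_C(SL_2),\cL^{3k})\right]_0 .
\end{align*}
The subscripts $\pm$ refer to the eigenspaces of the involution $\sigma:E\mapsto E^*$. The subscript $0$ refers to the invariants under the $2$-torsion of the Jacobian.

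These maps were introduced at level one by Gr\'egoire \cite{G}. For curves without vanishing theta-null, she proved that $\Phi_1$ is surjective, and that $\Psi_1$ is bijective if the moduli space of rank two bundles is cubically normal. Cubic normality holds for a general curve by a theorem of Abe \cite{Abe}. Using this and the WZW connection, Gr\'egoire and Pauly \cite[Theorem I]{GP} showed that $\Psi_1$ is bijective for every curve. For $\Phi_1$ the hypothesis on theta-nulls remained \cite[Theorem II]{GP}. It excludes a divisor in the moduli space of curves when $g\geq3$, and this divisor contains all hyperelliptic curves. The proof relies on a basis theorem of Kopeliovich, Pauly and Serman \cite[Theorem 1.1]{KPS}, whose conclusion fails whenever a theta-null vanishes.

We remove the hypothesis on the curve and the restriction on the level. We also obtain the anti-invariant sections. Let $\cV$ be the universal rank-$7$ bundle on $\M_C(G_2)\times C$, and let $\cV_x$ be its restriction at a point $x\in C$. Its pull-back by $i$ is $E\oplus E^*\oplus\cO$. Projection to the last summand gives a map
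$$\Phi_k^x:H^0(\M_C(G_2),\cL^k\otimes\cV_x)\to H^0(\M_C(SL_3),\cL^k)_- .$$

\begin{theoremalph}\label{A}
Let $C$ be any smooth curve of genus $g\geq2$ and let $k\geq1$.
\begin{enumerate}
\item The map $\Phi_k$ is surjective.
\item The map $\Phi_k^x$ is surjective for every $x\in C$.
\item The map $\Phi_k$ is an isomorphism if and only if $g=2$ and $k=1$.
\end{enumerate}
\end{theoremalph}

The isomorphism for $g=2$, $k=1$ is in \cite{G}. As a consequence of (1), the coarse moduli space of $SL_3$-bundles modulo duality is a closed subvariety of the coarse moduli space of $G_2$-bundles (Corollary \ref{immersion}). In contrast, the theorem on $\Psi_1$ does not extend to any other level.

\begin{theoremalph}\label{B}
For every curve $C$ and every $k\geq2$, the map $\Psi_k$ is not surjective.
\end{theoremalph}

The main new step is Proposition \ref{key}, on theta functions of order three. It is proved by restricting Riemann's quartic relation to the inverse image of $C$ under the duplication map of the Jacobian, and it gives Theorem \ref{A} at level one. To reach level $k$ we apply this case to a $k$-sheeted cover of $C$, using the spectral curves of \cite{BNR} and strange duality \cite{Bel,MO}. Such a cover is a special curve even when $C$ is general, which is why we need level one without any genericity assumption.

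Proposition \ref{key} has a second application, to the Kummer variety of the Jacobian $J$ of $C$.

\begin{theoremalph}\label{Cthm}
For every curve $C$ and every $n\geq3$, the multiplication map from $\mathrm{Sym}^nH^0(J,2\Theta)$ to the space of even sections of $\cO_J(2n\Theta)$ is surjective.
\end{theoremalph}

For $n=2$ surjectivity is equivalent to the absence of vanishing theta-nulls \cite[Proposition A.9]{B91}, and under that assumption Theorem \ref{Cthm} is classical \cite{Sa}.

\begin{nota}\leavevmode
\begin{itemize}
\item $K_C$ is the canonical bundle, $J=\Pic^0(C)$, and $J[n]$ is its $n$-torsion subgroup.
\item $\Theta\subset\Pic^{g-1}(C)$ is the divisor of effective line bundles. The same letter denotes a symmetric translate in $J$.
\item A theta-characteristic is a line bundle $\kappa$ with $\kappa^2\simeq K_C$. It is a vanishing theta-null if $h^0(\kappa)$ is even and positive.
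\item For $x\in C$, $S_x$ is the set of theta-characteristics $\kappa$ with $h^0(\kappa(-x))=0$. So $\kappa\in S_x$ if either $h^0(\kappa)=0$, or $H^0(\kappa)$ is spanned by one section which is non-zero at $x$.
\end{itemize}
\end{nota}

\section{Principal $G_2$-bundles and theta sections}

\subsection{Determinants and Pfaffians}
We use the following facts, for $G=SL_r$ or $G_2$; see \cite{BL,KNR,LS}.

\begin{itemize}
\item[(F1)] The stack $\M_C(G)$ is smooth and irreducible, with Picard group $\Z\cL$. Its regular functions are constant, and $\cL^m$ has no non-zero section for $m<0$.

\item[(F2)] For a family of vector bundles on $C$ with $\chi=0$, the inverse of the determinant of cohomology has a canonical section, which vanishes exactly where $h^0>0$. Suppose the family is the bundle on $\M_C(G)\times C$ associated with a representation of Dynkin index $e$, twisted by a fixed bundle of rank $k$ and degree $k(g-1)$. Then this line bundle is $\cL^{ek}$. The index is $1$ for the standard representation of $SL_r$, $4$ for the adjoint representation of $SL_2$, and $2$ for the $7$-dimensional representation of $G_2$.

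\item[(F3)] Suppose that the family carries a non-degenerate quadratic form with values in $K_C$. Then the parity of $h^0$ is locally constant \cite{Mu71}. If the canonical section is non-zero, its divisor is twice an effective divisor, the Pfaffian divisor \cite[\S7]{LS}.
\end{itemize}

By (F1), the divisor of a non-zero section of $\cL$ is not a sum of two non-zero effective divisors. It is therefore prime.

\subsection{The two extension maps}
The rank-$7$ bundles of $i(E)$ and $j(E,F)$ are
$$E\oplus E^*\oplus\cO_C\qquad\text{and}\qquad (E^*\otimes F)\oplus\End_0(F),$$
and one has $i^*\cL\simeq\cL$ and $j^*\cL\simeq\cL\boxtimes\cL^3$ \cite{G,GP}. The map $j$ is invariant under the diagonal action of $J[2]$ by tensor product, and this defines the action of $J[2]$ on $j^*\cL^k$. We lift $\sigma$ to $\cL$ by the isomorphism which is the identity at the trivial bundle, and to $\cL^k$ by its $k$-th power.

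The next lemma justifies the targets of $\Phi_k$ and $\Phi_k^x$. Its first half is in \cite{G,GP}.

\begin{lem}\label{parity}
Let $k\geq0$. The pull-back by $i$ of a section of $\cL^k$ is $\sigma$-invariant. The $\cO$-component of the pull-back of a section of $\cL^k\otimes\cV_x$ is anti-invariant.
\end{lem}

\begin{proof}
The group $G_2$ acts transitively on the imaginary octonions of norm one. The subgroup $SL_3$ is the stabilizer of one of them, say $v$, and $v$ spans the summand $\cO$. Choose $n\in G_2$ with $nv=-v$. It normalizes $SL_3$. It also exchanges the two eigenspaces of multiplication by $v$ on $v^\perp$, which are the standard representation and its dual. After multiplying $n$ by an element of $SL_3$, we may thus assume that it induces $A\mapsto{}^tA^{-1}$.

Then $n$ defines an isomorphism $i\simeq i\circ\sigma$, which acts by $-1$ on the summand $\cO$. It induces an isomorphism $\cL\simeq\sigma^*\cL$. At the trivial bundle this is the action of $n$ on a one-dimensional representation of $G_2$, hence the identity. So it is the chosen lift of $\sigma$, and both assertions follow.
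\end{proof}

\subsection{Strange duality and spectral covers}
Let $F$ be a bundle of rank $k$ and degree $k(g-1)$. By (F2) there is a section
$$\theta_F\in H^0(\M_C(SL_3),\cL^k),$$
defined up to a non-zero scalar, which vanishes exactly where $h^0(E\otimes F)>0$. For a line bundle $\xi$ we have $\theta_\xi\neq0$, as one sees by taking $E=a\oplus b\oplus(ab)^{-1}$ with $a,b\in J$ general.

Let $U_k$ be the moduli space of semistable bundles of rank $k$ and degree $k(g-1)$, and let $\Theta_k$ be its theta divisor. We need two known theorems.

\begin{itemize}
\item[(SD)] There is an isomorphism $H^0(\M_C(SL_3),\cL^k)^*\to H^0(U_k,3\Theta_k)$ such that the image of $\lambda$ vanishes at $F$ if and only if $\lambda(\theta_F)=0$. This is \cite[Theorem 3]{BNR} for $k=1$. For arbitrary $k$ it is due to Belkale \cite{Bel} for a general curve and to Marian and Oprea \cite[Theorem 2]{MO} for every curve.

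\item[(SC)] There is a cover $\pi:C'\to C$ of degree $k$, with $C'$ smooth and connected of some genus $g'$, such that $\xi\mapsto\pi_*\xi$ is a dominant rational map $\Pic^{g'-1}(C')\dashrightarrow U_k$ \cite[Theorem 1]{BNR}.
\end{itemize}

\section{Theta functions of order three and theta-characteristics}\label{abelian}

Write $J=\C^g/(\Z^g+\tau\Z^g)$ and let $\vartheta$ be Riemann's theta function. Its divisor is $\{z: h^0(\kappa_0\otimes z)>0\}$ for some theta-characteristic $\kappa_0$. We identify $J$ with $\Pic^{g-1}(C)$ by $z\mapsto\kappa_0\otimes z$. Let $B_n=H^0(J,n\Theta)$, viewed as the space of entire functions with the same quasi-periodicity as $\vartheta^n$.

Each theta-characteristic $\kappa$ is represented by a half-period $z_\kappa=\tau\alpha+\beta$ with $\alpha,\beta\in\{0,\frac12\}^g$. The corresponding theta function with characteristic is
$$\vartheta_\kappa(z)=\exp\big(\pi \mathrm i\,{}^t\alpha\tau\alpha+2\pi \mathrm i\,{}^t\alpha(z+\beta)\big)\,\vartheta(z+z_\kappa).$$
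It vanishes exactly where $h^0(\kappa\otimes z)>0$, and it has the parity of $h^0(\kappa)$. Put $e_\kappa=\exp(3\pi \mathrm i\,{}^t\alpha\tau\alpha+6\pi \mathrm i\,{}^t\alpha\beta)$. If $a+b+c=0$ in $\C^g$, then
\begin{equation}\label{shift}
\vartheta_\kappa(a)\vartheta_\kappa(b)\vartheta_\kappa(c)=e_\kappa\,\vartheta(z_\kappa+a)\vartheta(z_\kappa+b)\vartheta(z_\kappa+c).
\end{equation}
The following lemma is a form of Riemann's quartic relation.

\begin{lem}
For every $s\in B_3$,
\begin{equation}\label{riemann}
s(z)\,\vartheta(z)=2^{-g}\sum_\kappa e_\kappa\,s(z_\kappa)\,\vartheta_\kappa(2z),
\end{equation}
where the sum runs over all theta-characteristics.
\end{lem}

\begin{proof}
Let $a+b+c=0$. Riemann's relation \cite[Chapter II, \S6]{Tata}, applied to the four vectors $2z,a,b,c$, reads
$$\vartheta(z)\vartheta(z+a)\vartheta(z+b)\vartheta(z+c)=2^{-g}\sum_\kappa\vartheta_\kappa(2z)\vartheta_\kappa(a)\vartheta_\kappa(b)\vartheta_\kappa(c).$$
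By \eqref{shift} this is \eqref{riemann} for $s(z)=\vartheta(z+a)\vartheta(z+b)\vartheta(z+c)$. The divisors of these functions are permuted by translation by $J[3]$, so their span is stable under the theta group of $3\Theta$. This group acts irreducibly on $B_3$. Hence the functions span $B_3$, and \eqref{riemann} follows by linearity.
\end{proof}

\begin{prop}\label{key}
Let $x\in C$. If $s\in B_3$ vanishes at $z_\kappa$ for every $\kappa\in S_x$, then $s=0$.
\end{prop}

\begin{proof}
Let $C_x=\{\cO_C(y-x):y\in C\}\subset J$, and put
$$\widetilde C=\{z\in J:2z\in C_x\}.$$
This is an \'etale cover of $C_x\simeq C$. It is connected because $H_1(C_x,\Z)\to H_1(J,\Z)$ is surjective. So $\widetilde C$ is an irreducible curve. It contains $J[2]$, since $0\in C_x$.

The function $\vartheta$ does not vanish identically on $\widetilde C$. Indeed, the functions $\vartheta_\kappa(2z)$ form a basis of $B_4$ and $|4\Theta|$ has no base point. Hence $\vartheta_\kappa(0)\neq0$ for some $\kappa$, that is, $\vartheta(z_\kappa)\neq0$.

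By hypothesis, only the terms with $\kappa\notin S_x$ remain in \eqref{riemann}. For such a $\kappa$ and any $y\in C$ we have
$$h^0(\kappa(y-x))\geq h^0(\kappa(-x))>0.$$
Thus $\vartheta_\kappa$ vanishes on $C_x$, and $\vartheta_\kappa(2z)$ vanishes on $\widetilde C$. It follows that $s\vartheta$ vanishes on $\widetilde C$, and by irreducibility so does $s$. In particular $s(z_\kappa)=0$ for \emph{all} $\kappa$. A second application of \eqref{riemann} gives $s\vartheta=0$.
\end{proof}

\begin{cor}\label{span}
For every $x\in C$, the sections $\theta_\kappa$ with $\kappa\in S_x$ span $H^0(\M_C(SL_3),\cL)$.
\end{cor}

\begin{proof}
By (SD) for $k=1$, a linear form killing these sections corresponds to an element of $B_3$ vanishing at every $z_\kappa$ with $\kappa\in S_x$.
\end{proof}

\section{Surjectivity of the restriction to $\M_C(SL_3)$}

\subsection{Level one}
We lift each section of Corollary \ref{span} to $\M_C(G_2)$. Part (1) of the next lemma is the construction used in \cite{G,GP}.

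\begin{lem}\label{lift}
Let $x\in C$ and $\kappa\in S_x$.
\begin{enumerate}
\item If $h^0(\kappa)=0$, then $\theta_\kappa$ is in the image of $\Phi_1$.
\item If $h^0(\kappa)=1$, then $\theta_\kappa$ is in the image of $\Phi_1^x$.
\end{enumerate}
\end{lem}

\begin{proof}
By Serre duality and Riemann--Roch, at the point $i(E)$ we have
\begin{equation}\label{hzero}
h^0(\cV\otimes\kappa)=2h^0(E\otimes\kappa)+h^0(\kappa).
\end{equation}

(1) The canonical section attached to $\cV\otimes\kappa$ is a section of $\cL^2$ which is non-zero at the trivial bundle. By (F1) and (F3) it is the square of a section $\Delta_\kappa\in H^0(\M_C(G_2),\cL)$. By \eqref{hzero}, the sections $i^*\Delta_\kappa$ and $\theta_\kappa$ of $\cL$ have the same zeros. Their divisors are prime, so the sections are proportional.

(2) Let $q:\M_C(G_2)\times C\to\M_C(G_2)$ be the projection, and put
$$\mathcal N=q_*(\cV\otimes\kappa),\qquad\mathcal R=R^1q_*(\cV\otimes\kappa).$$
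By (F3) and \eqref{hzero}, $h^0(\cV\otimes\kappa)$ is odd at every point. So the locus $\mathcal U$ where it equals $1$ is open, and it contains $i(E)$ whenever $\theta_\kappa(E)\neq0$. On $\mathcal U$ the sheaves $\mathcal N$ and $\mathcal R$ are invertible and commute with base change.

Relative duality and the quadratic form on $\cV$ give $\mathcal N\simeq\mathcal R^\vee$. Hence $\mathcal N$ is reflexive of rank one. As the stack is smooth, $\mathcal N$ is a line bundle, say $\mathcal N\simeq\cL^{-m}$. Moreover $\det\mathcal R\simeq\mathcal R^{\vee\vee}(T)$, where $T\geq0$ is the divisor associated with the torsion subsheaf of $\mathcal R$. By (F2),
$$\cL^2\simeq\mathcal N^{-1}\otimes\det\mathcal R\simeq\cL^{2m}(T).$$
So $\cL^{2-2m}$ has a non-zero section, and $m\leq1$.

After trivializing the fibre $\kappa_x$, evaluation at $x$ is a map $\mathcal N\to\cV_x$, that is, a section of $\cL^m\otimes\cV_x$. Let $u\in H^0(\M_C(SL_3),\cL^m)$ be the $\cO$-component of its pull-back by $i$. If $\theta_\kappa(E)\neq0$, the fibre of $\mathcal N$ at $i(E)$ is $H^0(\kappa)$, lying in the summand $\cO_C\otimes\kappa$. Its generator is non-zero at $x$, because $\kappa\in S_x$. Therefore $u$ has no zero outside the divisor of $\theta_\kappa$.

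In particular $u\neq0$, so $m\geq0$. If $m=0$, then $u$ is a non-zero constant, whereas it is anti-invariant by Lemma \ref{parity}. Hence $m=1$. The divisors of $u$ and $\theta_\kappa$ are then both prime, and the first is contained in the second. So $u$ is a non-zero multiple of $\theta_\kappa$.
\end{proof}

\subsection{Arbitrary level}

\begin{thm}\label{main}
For every curve $C$, every $k\geq1$ and every $x\in C$, the maps $\Phi_k$ and $\Phi_k^x$ are surjective.
\end{thm}

\begin{proof}
By Lemma \ref{parity}, the images of the two maps lie in the two eigenspaces of $\sigma$. It is therefore enough to prove that
\begin{equation}\label{sum}
H^0(\M_C(SL_3),\cL^k)=\mathrm{Im}\,\Phi_k+\mathrm{Im}\,\Phi_k^x .
\end{equation}
For $k=1$ this follows from Corollary \ref{span} and Lemma \ref{lift}.

For $k\geq2$, choose $\pi:C'\to C$ as in (SC) and a point $x'\in\pi^{-1}(x)$. We mark the objects attached to $C'$ with a prime. Pull-back of bundles by $\pi$ gives a commutative diagram
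$$
\begin{array}{ccc}
\M_C(SL_3)&\xrightarrow{\ p\ }&\M_{C'}(SL_3)\\[2pt]
{\scriptstyle i}\big\downarrow&&\big\downarrow{\scriptstyle i'}\\[2pt]
\M_C(G_2)&\xrightarrow{\ r\ }&\M_{C'}(G_2).
\end{array}
$$
For $\xi\in\Pic^{g'-1}(C')$, the projection formula gives
$$R\Gamma(C',\pi^*E\otimes\xi)=R\Gamma(C,E\otimes\pi_*\xi),$$
also in families. Hence $p^*\cL'\simeq\cL^k$, and $p^*\theta'_\xi=\theta_{\pi_*\xi}$ up to a non-zero scalar. The semistable bundles of the form $\pi_*\xi$ are dense in $U_k$. By (SD), a linear form which kills all the $\theta_{\pi_*\xi}$ is zero. Thus the map
$$p^*:H^0(\M_{C'}(SL_3),\cL')\to H^0(\M_C(SL_3),\cL^k)$$
is surjective.

Since $i^*$ is an isomorphism of Picard groups, the diagram shows that $r^*\cL'\simeq\cL^k$. Also $r^*\cV'_{x'}=\cV_x$, compatibly with the decompositions over $\M_C(SL_3)$. It follows that
$$p^*(\mathrm{Im}\,\Phi'_1)\subset\mathrm{Im}\,\Phi_k,\qquad p^*(\mathrm{Im}\,\Phi_1^{\prime\,x'})\subset\mathrm{Im}\,\Phi_k^x .$$
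We have already proved \eqref{sum} at level one for the pointed curve $(C',x')$. Applying the surjection $p^*$ gives \eqref{sum} at level $k$ for $(C,x)$.
\end{proof}

This proves parts (1) and (2) of Theorem \ref{A}. Part (3) is a dimension count, given in Appendix \ref{dims}.

\begin{rem}
The proof gives explicit generators. The space $H^0(\M_C(SL_3),\cL^k)_+$ is spanned by the sections $\theta_{\pi_*\kappa'}$, where $\kappa'$ runs over the non-effective theta-characteristics of $C'$. Up to a scalar, $r^*\Delta_{\kappa'}$ is an extension of $\theta_{\pi_*\kappa'}$ to $\M_C(G_2)$.
\end{rem}

\subsection{The coarse moduli spaces}
Let $\mathrm M_C(G)$ be the coarse moduli space of semistable $G$-bundles.

\begin{cor}\label{immersion}
For every curve $C$, extension of the structure group induces a closed immersion $\mathrm M_C(SL_3)/\sigma\hookrightarrow\mathrm M_C(G_2)$. In particular the image of $\mathrm M_C(SL_3)$ in $\mathrm M_C(G_2)$ is normal.
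\end{cor}

\begin{proof}
Put $R(G)=\bigoplus_{k\geq0}H^0(\M_C(G),\cL^k)$. Sufficiently divisible powers of $\cL$ descend to ample line bundles on $\mathrm M_C(G)$ with the same sections \cite{KNR,LS}. So $\mathrm M_C(G)=\mathrm{Proj}\,R(G)$ and $\mathrm M_C(SL_3)/\sigma=\mathrm{Proj}\,R(SL_3)^\sigma$. The morphism in the statement is defined by the graded homomorphism $i^*:R(G_2)\to R(SL_3)^\sigma$, which is surjective by Theorem \ref{main}. Finally, a finite quotient of the normal variety $\mathrm M_C(SL_3)$ is normal.
\end{proof}

\section{The restriction to $\M_C(SL_2)\times\M_C(SL_2)$ at higher level}

\begin{proof}[Proof of Theorem \ref{B}]
We construct an invariant section which vanishes at one point and not at another point with the same image under $j$. Such a section is not a pull-back by $j$.

(1) \emph{The section.} Fix a theta-characteristic $\kappa$ with $h^0(\kappa)=0$. One exists, as we saw in the proof of Proposition \ref{key}. By (F2) and (F3), the canonical section attached to $\End_0(E)\otimes\kappa$ is the square of a section $d\in H^0(\M_C(SL_2),\cL^2)$. This is Beauville's section $d_\kappa$ \cite{B91}. Put
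$$f=d\boxtimes d^3,$$
a section of $j^*\cL^2$. Its divisor is invariant under $J[2]$, so $J[2]$ acts on $f$ by a character.

On the diagonal $E=F$, the rank-$7$ bundle is $\cO_C\oplus\End_0(E)^{\oplus2}$. So $f$ and the invariant section $j^*\Delta_\kappa^2$ both restrict to non-zero multiples of $d^4$. The diagonal map is $J[2]$-equivariant, so the character is trivial. Hence, for $k\geq2$, the section
$$f_k=f\cdot(j^*\Delta_\kappa)^{k-2}$$
belongs to the target of $\Psi_k$.

(2) \emph{The two points.} Let $a,b,c\in J$ with $abc=\cO_C$. Choose $\eta$ with $\eta^2=c$ and put $\xi=a\eta$, so that $\xi^2=ab^{-1}$. Set
$$P(a,b,c)=(\xi\oplus\xi^{-1},\ \eta\oplus\eta^{-1}).$$
The $G_2$-bundle $j(P(a,b,c))$ is induced from a maximal torus. Three short roots with sum zero give the line bundles $\xi\eta^{-1}=a$, $\xi^{-1}\eta^{-1}=b$ and $\eta^2=c$. These roots generate the character group, and the Weyl group contains their cyclic permutations. Therefore
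$$j(P(a,b,c))\simeq j(P(b,c,a)).$$

Now fix $t\in J$ with $h^0(\kappa t)>0$. Take $b$ general, $a=tb$ and $c=t^{-1}b^{-2}$. Then $\kappa ab^{-1}=\kappa t$ is effective, so $f_k$ vanishes at $P(a,b,c)$. On the other hand $\kappa a$, $\kappa b$, $\kappa c$ and $\kappa bc^{-1}=\kappa tb^3$ are not effective, and neither are their Serre duals. So none of the factors of $f_k$ vanishes at $P(b,c,a)$.
\end{proof}

\section{Cubic normality of the Kummer variety}

We keep the notation of Section \ref{abelian} and write $B_n^+$ for the even part of $B_n$. Recall that $B_2=B_2^+$.

\begin{proof}[Proof of Theorem \ref{Cthm}]
(1) \emph{The case $n=3$.} Consider
$$h(z,y,w)=\vartheta(w+z+y)\,\vartheta(w+z-y)\,\vartheta(w-2z).$$
It lies in $B_3$ as a function of $w$, and in $B_6$ as a function of $z$. Translating $z$ by $\gamma\in J[6]$ has the same effect on the divisor of $h(\cdot,y,w)$ as replacing $(y,w)$ by $(y+3\gamma,w-2\gamma)$. The theta group of $6\Theta$ acts irreducibly on $B_6$, so the functions $h(\cdot,y,w)$ span $B_6$.

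Let $\lambda$ be a linear form on $B_6$ which kills the odd functions and the image of $\mathrm{Sym}^3B_2$. We must show that $\lambda=0$. Fix $y$ and define $s\in B_3$ by $s(w)=\lambda(h(\cdot,y,w))$. By \eqref{shift},
$$e_\kappa\,h(z,y,z_\kappa)=\vartheta_\kappa(z+y)\,\vartheta_\kappa(z-y)\,\vartheta_\kappa(-2z).$$
The product $\vartheta_\kappa(z+y)\vartheta_\kappa(z-y)$ lies in $B_2\otimes B_2$ as a function of $(z,y)$. Restricting it to the diagonal shows that $\vartheta_\kappa(0)\vartheta_\kappa(2z)$ is in the image of $\mathrm{Sym}^2B_2$.

If $h^0(\kappa)=0$, then $\vartheta_\kappa(0)\neq0$, so $h(\cdot,y,z_\kappa)$ is in the image of $\mathrm{Sym}^3B_2$. If $h^0(\kappa)=1$, then $h(\cdot,y,z_\kappa)$ is odd. In both cases $s(z_\kappa)=0$. Proposition \ref{key} gives $s=0$. Since $y$ was arbitrary, $\lambda=0$.

(2) \emph{The case $n\geq4$.} By Koizumi's theorem \cite{Ko}, the map $B_2\otimes B_m\to B_{m+2}$ is surjective for $m\geq3$. Taking even parts, $B_2\otimes B_{2n-2}^+\to B_{2n}^+$ is surjective. We conclude by induction on $n$.
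\end{proof}

\appendix

\section{Comparison of dimensions}\label{dims}

We prove Theorem \ref{A}(3). The ring $R(G_2)$ is a domain and is non-zero in degree one. So if $\Phi_k$ is not injective, neither is $\Phi_l$ for any $l\geq k$.

At level one the dimensions of the source and of the target are \cite{G,BNR}
$$a_g=\Big(\frac{5+\sqrt5}{2}\Big)^{g-1}+\Big(\frac{5-\sqrt5}{2}\Big)^{g-1}\qquad\text{and}\qquad\frac{3^g+1}{2}.$$
We have $a_2=5$, $a_3=15$ and $a_{g+1}=5a_g-5a_{g-1}$. By induction, $a_{g+1}\geq3a_g$ for $g\geq2$. For $g\geq3$ this gives
$$a_g\geq\frac59\,3^g>\frac{3^g+1}{2},$$
so no $\Phi_k$ is injective.

Let $g=2$. At level one both dimensions equal $5$, so $\Phi_1$ is an isomorphism. At level two the Verlinde formula gives $h^0(\M_C(SL_3),\cL^2)=45$ and $h^0(\M_C(G_2),\cL^2)=30$; for the latter see \cite[\S4.1]{GP}. The theta map from $\mathrm M_C(SL_3)$ to $|3\Theta|=\mathbb P^8$ is dominant in genus two \cite{B06}. Hence $\mathrm{Sym}^2H^0(\M_C(SL_3),\cL)$ injects into $H^0(\M_C(SL_3),\cL^2)$, and the anti-invariant part of the latter has dimension at least $5\cdot4=20$. The target of $\Phi_2$ therefore has dimension at most $25<30$. So $\Phi_k$ is not injective for $k\geq2$. \qed

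\end{document}
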